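# Poisson convergence for exchangeable random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a fourth moment theorem for jointly exchangeable Hermitian random matrices with zero diagonal. The moment conditions that govern semicircular and free Poisson limits on free chaos force the same limits for the spectrum, whatever the dependence between the entries. We also give necessary and sufficient conditions of Lindeberg type. Necessity rests on a dichotomy that holds for all ergodic exchangeable arrays, without moment assumptions. Either the limiting spectral distribution has a tail at least $\exp(-CR^2\log R)$ for arbitrarily large $R$, as happens for sparse random graphs, or the matrices are described, up to a negligible perturbation, by operator-valued free Poisson integrals. The threshold is sharp. For homogeneous arrays, the compactly supported limits are exactly the compactly supported freely infinitely divisible laws. Finally, we determine when a transfer principle holds between a bounded kernel matrix and its free Poisson integral.

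## 1. Introduction and background

### 1.1. Overview

Nualart and Peccati [22] discovered that a normalized sequence in a fixed Wiener chaos is asymptotically Gaussian as soon as its fourth moments tend to $3$. On the Wigner chaos, the analogous results are due to Kemp, Nourdin, Peccati and Speicher [18] for semicircular limits and to Nourdin and Peccati [21] for free Poisson limits.

For $\lambda>0$ and $b\in\mathbb R$, let $\pi(\lambda,b)$ be the law with $R$-transform $\lambda w/(1-bw)$. Thus $\pi(\lambda,0)$ is the semicircular law of variance $\lambda$, and $\pi(\lambda,1)$ is the centered free Poisson (Marchenko–Pastur) law of rate $\lambda$. On the free Poisson algebra one has the following result.

**Theorem 1.1** (Bourguin and Peccati [8] for $b=0$, Bourguin [7] for $b=1$). *Let $F_n$ be free Poisson multiple integrals of a fixed order, with tamed mirror-symmetric kernels and $\varphi(F_n^2)=\lambda$. For $b\in\{0,1\}$, $F_n$ converges in law to $\pi(\lambda,b)$ if and only if $\varphi(F_n^4)-2b\varphi(F_n^3)\to2\lambda^2-\lambda b^2$.*

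In this theorem freeness is built into the noise, and [8] shows that it cannot be transferred naively to classical Poisson noise. The two limit laws, however, come from matrices whose randomness is classical. We ask whether the fourth moment phenomenon holds for such matrices themselves, and when classical sampling produces a free Poisson integral. We answer both questions for exchangeable arrays.

Let $(E,m)$ be a standard probability space. A *kernel* is a pair $(a,h)$ of measurable functions $a:E^2\times[0,1]\to\mathbb C$ and $h:E\to\mathbb R$ with $a(y,x,\xi)=\overline{a(x,y,\xi)}$. Let $X_i$ be i.i.d. with law $m$, and let $\xi_{ij}=\xi_{ji}$, $i<j$, be i.i.d. uniform on $[0,1]$ and independent of the $X_i$. The $n\times n$ *kernel matrix* $A=A_n(a,h)$ has entries
$$A_{ij}=a(X_i,X_j,\xi_{ij})\quad(i\ne j),\qquad A_{ii}=h(X_i).$$
**The space and the kernel may depend on $n$ in an arbitrary way.** By the Aldous–Hoover theorem [16, Chapter 7], every infinite Hermitian array whose law is invariant under simultaneous permutations of rows and columns is a mixture of such arrays. The class contains Wigner matrices, Gram matrices of i.i.d. vectors, the kernel matrices of statistics, Euclidean random matrices and graphon models.

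Put $\varphi(A)=n^{-1}\mathbb E\operatorname{Tr}A$, and let $\mu_A$ be the expected empirical spectral distribution. Convergence in law means weak convergence of $\mu_A$. Two sequences of matrices are *equivalent* if they differ by $L_n+S_n$, with $L_n,S_n$ Hermitian, $\mathbb E\operatorname{rank}L_n=o(n)$ and $\varphi(S_n^2)\to0$. Equivalent sequences have the same limit laws.

Write $\nu=nm$ and $\|k\|_p^p=n\,\mathbb E|k(X_1,X_2,\xi_{12})|^p$. When $\|a\|_2<\infty$, set
$$f(x,y)=\int_0^1a(x,y,\xi)\,d\xi,\qquad d(x)=\iint|a(y,x,\xi)|^2\,d\xi\,\nu(dy).$$
Let $T$ be the integral operator with kernel $f$ on $L^2(\nu)$, let $\theta_k$ be its eigenvalues, and put
$$\kappa=\|a-f\|_2^2\,\delta_0+\frac1n\sum_k\theta_k^2\,\delta_{\theta_k}.$$

**Theorem 1.2.** *Let $A_n$ be kernel matrices with zero diagonal and $\varphi(A_n^2)\to\lambda>0$, and let $b\in\mathbb R$. Consider the following assertions.*

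1. *$A_n$ converges in law to $\pi(\lambda,b)$.*
2. *For every $\varepsilon>0$,*
$$n\,\mathbb E\big[|A_{12}|^2\mathbf 1_{|A_{12}|>\varepsilon}\big]\to0,\qquad \mathbb P(|d(X_1)-\lambda|>\varepsilon)\to0,\qquad \kappa(\{|t-b|>\varepsilon\})\to0.$$
3. *$\varphi(A_n^4)<\infty$ and $\varphi(A_n^4)-2b\varphi(A_n^3)\to2\lambda^2-\lambda b^2$.*

*Then (3) ⇒ (1) ⇔ (2). Conversely, (1) implies (3) for an equivalent sequence with zero diagonal. It implies (3) for $A_n$ itself if $t^4$ is uniformly integrable under the laws $\mu_{A_n}$.*

*The implication (3) ⇒ (1) also holds for corners of arbitrary infinite jointly exchangeable Hermitian arrays with zero diagonal and $\varphi(A_n^2)\to\lambda$. The empirical spectral distributions then converge in probability.*

The zero diagonal is needed, since diagonal matrices can have any limit law. For centered Wigner matrices, $T=0$ and $d$ is constant, so (2) with $b=0$ is the Lindeberg condition of Pastur [23].

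The implication (1) ⇒ (2) comes from a general structure theorem. Call a kernel *$R$-tame* if
$$|a|\le R,\qquad|h|\le R,\qquad d\le R^2,\qquad\|T\|\le R .$$
Let $f^{(2)}$ be the kernel of $T^2$, and define the *coherence* of $a$ by
$$\delta(a)=\|a\|_4^4+\|f^{(2)}\|_4^4 .$$
In Section 2.2 we attach to each tame kernel a bounded operator $Z=Z(a,h)$, its *free Poisson integral*, whose law $\mu_Z$ is given by an explicit fixed point equation. A kernel is *homogeneous* if it is invariant under a group of measure-preserving bijections acting ergodically on $E$. The next theorem is our main result.

**Theorem 1.3.** *Let $A_n$ be arbitrary kernel matrices converging in law to a probability measure $\mu$. Assume that*
$$\frac{-\log\mu(\{|t|\ge R\})}{R^2\log R}\longrightarrow\infty\qquad(R\to\infty).\tag{1.1}$$
*Then there are $R_n$-tame kernels $(a_n',h_n')$ such that $A_n$ is equivalent to $A_n(a_n',h_n')$, and*
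$$\delta(a'_n)\to0,\qquad \mu_{Z(a'_n,h'_n)}\to\mu .$$
*They are homogeneous if the original kernels are. If $\mu$ has compact support, $R_n$ can be taken constant.*

So an exchangeable matrix is free unless its limiting spectrum has a tail at least as heavy as that of the square root of a Poisson variable, up to scaling and along a sequence. This restricts the possible limits.

**Corollary 1.4.**

1. *A limit law of homogeneous kernel matrices that satisfies (1.1) is freely infinitely divisible. Every freely infinitely divisible law is a limit law of homogeneous kernel matrices.*
2. *Let $\mu$ be a compactly supported limit law of kernel matrices with zero diagonal and $\sup_n\varphi(A_n^2)<\infty$. Let $M_k$ be its moments, and assume $M_2>0$. Then $M_1=0$ and $M_4\ge2M_2^2+M_3^2/M_2$, with equality exactly when $\mu=\pi(M_2,M_3/M_2)$.*

For instance, the uniform, arcsine and Kesten–McKay laws cannot occur in (2).

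**Remark 1.5.** Condition (1.1) cannot be replaced by any fixed lower bound on the ratio. Take $s$ times the adjacency matrix of the Erdős–Rényi graph $G(n,1/(2n))$. Here $E$ is a point, so the kernel is homogeneous. The limit $\mu$ has atoms at $0$ and $\pm s$, whereas a freely infinitely divisible law has at most one atom [6].

Deleting the vertices of degree greater than $k$ leaves, up to $o(n)$ vertices, a forest with spectral radius less than $2\sqrt k$. By interlacing, $\mu(\{|t|\ge2s\sqrt k\})\le2/k!$. The lower limit of the ratio in (1.1) is therefore at least $1/(2s^2)$, and $s>0$ is arbitrary.

Our last result is a transfer principle, together with the exact condition for its validity. Here $\operatorname{dist}$ is a metric for weak convergence, defined in Section 2.1.

**Theorem 1.6.** *Fix $R\ge1$. Let $(a_n,h_n)$ be $R$-tame kernels, with matrices $A_n$ and free Poisson integrals $Z_n$. The following are equivalent.*

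1. *$\delta(a_n)\to0$.*
2. *$\operatorname{dist}(\mu_{A_n},\mu_{Z_n})\to0$.*
3. *$\mu_{A_n}(\{|t|>r\})\to0$ for some $r<\infty$.*

**Remark 1.7.** Small entries alone do not suffice. Let $m$ be uniform on $\{1,\dots,n\}$ and $a(x,y,\xi)=H_{xy}/\sqrt n$, where $H$ is a symmetric Hadamard matrix. With $h=0$ this kernel is $1$-tame and $\|a\|_4^4=1/n$. But $T^2=1$, so $\|f^{(2)}\|_4=1$, and the transfer fails.

Earlier results concern particular subclasses.

- For independent entries, necessary and sufficient conditions for the semicircle law are given in [11], and variance profiles are treated in [24, 29]. Matrices whose entries are exchangeable under all permutations are studied in [9, 19].
- For sample covariance matrices, the Marchenko–Pastur law is tied to concentration of quadratic forms in [3, 27].
- For inner-product kernels, the works [14, 10, 20, 13] lead to free convolutions of semicircular and Marchenko–Pastur laws, which are freely infinitely divisible. Such a law also serves as a reference for skew-kernel matrices in [28].
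- Other matrix models for freely infinitely divisible laws appear in [5], and a fourth moment theorem within that class of laws is proved in [2].

To our knowledge, neither a fourth moment theorem nor a converse such as Theorem 1.3 was known for exchangeable arrays.

We borrow several ideas. The positivity of the four-cycle term is that of quasi-random graphs [12]. That small entries can produce freeness is the theme of [1]. The tail argument adapts the proof that a classical infinitely divisible law with very light tails is Gaussian [26]. The operator $Z$ is an instance of Speicher's operator-valued Fock space constructions [25]. We do not seek optimal rates, and we do not describe the limits for which (1.1) fails.

### 1.2. Plan

Section 2 collects basic identities and constructs $Z$. Section 3 proves the main results, beginning with Theorem 1.3. The lemmas used there are proved in Section 4, independently of Section 3.

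## 2. Preliminaries

We usually omit the index $n$ and assume $n\ge4$. The letter $C$ denotes absolute constants. All statements also hold along subsequences of sizes $n$.

### 2.1. Kernels and their matrices

Let $\mathcal K=L^2(E\times[0,1],\nu\otimes d\xi)$, with inner product linear in the second argument. We regard $L^2(\nu)$ as the subspace of functions independent of $\xi$, and extend $T$ by zero on its orthogonal complement. Put $a_x=a(\cdot,x,\cdot)$ and $f_x=f(\cdot,x)$. Then
$$d(x)=\|a_x\|^2,\qquad (T\psi)(x)=\langle f_x,\psi\rangle,\qquad f^{(2)}(x,y)=\langle f_x,f_y\rangle .$$
If a kernel $k$ does not depend on $\xi$, its integral operator has squared Hilbert–Schmidt norm $n\|k\|_2^2$. If $\kappa_x$ is the spectral measure of $T$ at the vector $a_x$, then $\kappa=\int\kappa_x\,m(dx)$. Its total mass is $\|a\|_2^2=\mathbb E\,d(X_1)$.

Suppose that $h=0$ and $\|a\|_4<\infty$, and put $c_j=\prod_{i=1}^j(1-i/n)$. Sorting closed walks by their repeated vertices gives
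$$\varphi(A^2)=c_1\|a\|_2^2,\qquad\varphi(A^3)=c_2\int t\,d\kappa,$$
$$\varphi(A^4)=c_1\|a\|_4^4+2c_2\,\mathbb E\,d(X_1)^2+c_3\int t^2d\kappa.\tag{2.1}$$
Define
$$\Delta_b(a)=2\operatorname{Var}d(X_1)+\int(t-b)^2\kappa(dt).$$
Since $c_j=1+O(1/n)$ and $t^2\le2(t-b)^2+2b^2$, we obtain
$$\begin{aligned}&\varphi(A^4)-2b\varphi(A^3)+b^2\varphi(A^2)-2\varphi(A^2)^2\\&\qquad=\big(1+O_b(1/n)\big)\big(\|a\|_4^4+\Delta_b(a)\big)+O_b(1/n)\big(\|a\|_2^2+\|a\|_2^4\big).\end{aligned}\tag{2.2}$$

Let $G_\mu(z)=\int(z-t)^{-1}\mu(dt)$. The distance
$$\operatorname{dist}(\mu,\mu')=\sup_{\operatorname{Im}z=1}|G_\mu(z)-G_{\mu'}(z)|$$
metrizes weak convergence of probability measures. The resolvent identity gives
$$\operatorname{dist}(\mu_A,\mu_{A+L+S})\le\frac2n\,\mathbb E\operatorname{rank}L+\varphi(S^2)^{1/2}.\tag{2.3}$$
Changing $(X_i,(\xi_{ij})_{j<i})$ alters only one row and one column of $A$. By the bounded differences inequality, convergence in law of kernel matrices is thus the same as convergence in probability of their empirical spectral distributions.

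We say that $X_i$ *carries* the index $i$, and that $\xi_{ij}$ carries $i$ and $j$. A square-integrable function of these independent variables is an orthogonal sum of Hoeffding components, one for each set of variables. The *support* of a component is the set of indices that its variables carry. Conditioning on the variables that carry only indices in a set $I$ keeps exactly the components supported in $I$. Conditional expectations are computed by integrating out the other variables, so they are defined everywhere.

### 2.2. The free Poisson integral of a kernel

Let $(a,h)$ be $R$-tame, and let $\mathcal F=\mathbb C\Omega\oplus\bigoplus_{k\ge1}\mathcal K^{\otimes k}$. Elements of $\mathcal K^{\otimes k}$ are functions of $(w_1,\xi_1),\dots,(w_k,\xi_k)$. Fix $x\in E$, put $w_0=x$, and define three operators on level $k\ge0$:

- $C_x$ maps $\psi$ to $a(w_{k+1},w_k,\xi_{k+1})\,\psi\in\mathcal K^{\otimes(k+1)}$;
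- $\Lambda$ applies $T$ to the last tensor factor, and $\Lambda\Omega=0$;
- $H_x$ multiplies by $h(w_k)$.

Set
$$Z_x=C_x+C_x^*+\Lambda+H_x .$$
This operator is self-adjoint and $\|Z_x\|\le4R$. We write $Z=(Z_x)_{x\in E}$, and let $\mu_Z$ be the $m$-average of the spectral measures of $Z_x$ at $\Omega$. An ordinary free Poisson integral of order one is likewise a sum of creation, annihilation and gauge operators. Here the coefficients lie in $L^\infty(E)$, and the gauge part is an integral operator.

Fix $z$ with $\eta=\operatorname{Im}z>0$. Let $\mathcal D_z$ be the set of measurable $g:E\to\mathbb C$ such that $1/g$ is bounded and $\operatorname{Im}(1/g)\ge\eta$. For $g\in\mathcal D_z$, define
$$M_g=(1/g-T)^{-1},\qquad\Phi(g)(x)=\frac1{z-h(x)-\langle a_x,M_ga_x\rangle}.$$
Then $\|M_g\|\le1/\eta$ and $\operatorname{Im}M_g\le0$, so $\Phi(g)\in\mathcal D_z$.

Let $g_*(x)=\langle\Omega,(z-Z_x)^{-1}\Omega\rangle$. Identify $\Omega^\perp$ with $\mathcal K\otimes\mathcal F$ by separating the first variable. The compression of $Z_x$ to $\Omega^\perp$ is then $\int^\oplus Z_w+T\otimes P_\Omega$, where $P_\Omega$ projects onto $\Omega$. Compress its resolvent to $\mathcal K\otimes\Omega$ and call the result $M$. The resolvent identity gives $M=g_*+g_*TM$. Since $Z_x\Omega=h(x)\Omega+a_x$, the Schur complement formula gives $1/g_*(x)=z-h(x)-\langle a_x,Ma_x\rangle$. Hence $g_*\in\mathcal D_z$, $M=M_{g_*}$, and
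$$g_*=\Phi(g_*),\qquad G_{\mu_Z}(z)=\int g_*\,dm.\tag{2.4}$$

If $h=0$, then $Z_x^2\Omega=d(x)\Omega+Ta_x+C_xa_x$. The first four moments of $\mu_Z$ are therefore
$$M_1=0,\qquad M_2=\|a\|_2^2,\qquad M_3=\int t\,d\kappa,\qquad M_4=2\mathbb E\,d(X_1)^2+\int t^2d\kappa .$$
It follows that
$$M_4-2bM_3+b^2M_2-2M_2^2=\Delta_b(a).\tag{2.5}$$

If the kernel is homogeneous, then $h$ and $g_*$ are invariant, hence constant almost everywhere. Averaging the equation for $1/g_*$ over $x$ shows that $\mu_Z$ has $R$-transform
$$h+\int\frac{w}{1-tw}\,\kappa(dt).\tag{2.6}$$
This is the free Lévy–Khintchine formula, so $\mu_Z$ is freely infinitely divisible. We will use two further facts from [6, 4]. The class of freely infinitely divisible laws is weakly closed, and the laws (2.6) with $\kappa$ finitely supported are dense in it.

## 3. Proof of the main results

For $R\ge1$, let $\chi_R(t)=\max(-R,\min(t,R))$. Given any kernel matrix $A$, put
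$$B^R=\chi_R(A),\qquad\tau_R=\mu_A(\{|t|>R\}).$$
Define a new kernel by
$$a^R(X_1,X_2,\xi_{12})=\mathbb E[B^R_{12}\mid X_1,X_2,\xi_{12}],\qquad h^R(X_1)=\mathbb E[B^R_{11}\mid X_1].$$
The objects attached to it are denoted by $A^R,f^R,d^R,T^R,Z^R$. This kernel inherits every measure-preserving symmetry of $(a,h)$. By Lemma 4.4 it is $3R$-tame, and
$$\mathbb E\operatorname{rank}(A-B^R)=n\tau_R,\qquad\varphi\big((B^R-A^R)^2\big)\le CR^2\tau_R.\tag{3.1}$$

### 3.1. Proof of Theorem 1.3

Let $\omega(R)=\mu(\{|t|\ge R\})$, so that $\limsup_n\tau_R\le\omega(R)$. Let $y^R$ denote either $a^R$ or $(f^R)^{(2)}$, with the same choice for all $R$.

*Step 1: large values are rare.* Fix $\varepsilon\in(0,1]$ and let
$$p^R(x)=n\,\mathbb P\big(|y^R(X_2,x,\xi_{12})|>\varepsilon\big).$$
For fixed $K\ge1$, Lemma 4.5 and (1.1) give
$$\limsup_n\mathbb P\big(p^R(X_1)>\varepsilon,\ d^R(X_1)\le K\big)\le e^{O_{\varepsilon,K}(R^2\log R)}\,\omega(R)\xrightarrow[R\to\infty]{}0 .$$
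By Jensen's inequality, $\mathbb E\,d^R(X_1)\le\frac n{n-1}\varphi((B^R)^2)$. The limit of the right-hand side is at most $\int t^2d\mu<\infty$. Applying Markov's inequality and letting $K\to\infty$, we obtain
$$\lim_{R\to\infty}\limsup_n\mathbb P(p^R(X_1)>\varepsilon)=0.\tag{3.2}$$

*Step 2: comparison of two levels.* The function $\chi_{2r}-\chi_r$ is bounded by $r$ and vanishes on $[-r,r]$. Jensen's inequality therefore gives $\|a^{2r}-a^r\|_2^2\le2r^2\tau_r$. By tameness,
$$\|(T^{2r})^2-(T^r)^2\|_{\rm HS}\le9r\,\|T^{2r}-T^r\|_{\rm HS}.$$
Summing over dyadic levels, we get for every $R'=2^iR$
$$\limsup_n\|y^{R'}-y^R\|_2\le C\gamma(R),\qquad\gamma(R):=\sum_{j\ge0}(2^jR)^2\,\omega(2^jR)^{1/2}.\tag{3.3}$$

*Step 3: small coherence.* Put $N=9R^2$. Tameness gives $|y^R|\le N$ and $\|y^R(\cdot,x,\cdot)\|_{\mathcal K}\le N$ for every $x$. Pointwise,
$$|y^R|^4\le4\varepsilon^2|y^R|^2+N^4\mathbf 1_{|y^{R'}|>\varepsilon}+4N^2|y^R-y^{R'}|^2 .$$
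Indeed, if $|y^R|>2\varepsilon$ and $|y^{R'}|\le\varepsilon$, then $|y^R|\le2|y^R-y^{R'}|$. We use this inequality for those $x$ with $p^{R'}(x)\le\varepsilon$. For the other $x$ we use $\iint|y^R(w,x,\xi)|^4d\xi\,\nu(dw)\le N^4$. This gives
$$\|y^R\|_4^4\le4\varepsilon^2N^2+\varepsilon N^4+4N^2\|y^R-y^{R'}\|_2^2+N^4\,\mathbb P(p^{R'}(X_1)>\varepsilon).$$
Let $n\to\infty$, then $R'\to\infty$, and then $\varepsilon\to0$. By (3.2) and (3.3),
$$\limsup_n\delta(a^R)\le CR^4\gamma(R)^2.\tag{3.4}$$

*Step 4: conclusion.* By (1.1), $\gamma(R)\le e^{-R^2}$ for large $R$. Lemma 4.3 and (3.4) then yield
$$\limsup_n\operatorname{dist}(\mu_{A^R},\mu_{Z^R})\le C\big(CR^4e^{-2R^2}\big)^{1/(36R)}\xrightarrow[R\to\infty]{}0 .$$
Also $R^2\omega(R)\to0$. In view of (3.1) and (2.3), the kernels $(a^R,h^R)$ have all the required properties if $R$ tends to infinity slowly enough with $n$. If $\mu$ is supported in $(-R,R)$, then $\omega(R)=\gamma(R)=0$, and this fixed $R$ works. ∎

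### 3.2. Proof of Corollary 1.4

(1) By Theorem 1.3, the limit is a weak limit of laws of the form (2.6). It is therefore freely infinitely divisible.

For the converse, take a constant $h$ and $\kappa=\sigma^2\delta_0+\sum_{j\le r}w_j\delta_{t_j}$ with $t_j\ne0$. Let the list $\theta_1,\dots,\theta_N$ contain $\lfloor nw_j/t_j^2\rfloor$ copies of each $t_j$. On $E=\{-1,1\}^N$ with the uniform measure, put
$$a(x,y,\xi)=\frac1n\sum_{k=1}^N\theta_kx_ky_k+\frac{\sigma}{\sqrt n}\operatorname{sign}(\xi-\tfrac12).$$
These kernels are homogeneous and uniformly tame, and their measures $\kappa_n$ converge to $\kappa$. Since $N=O(n)$, the fourth moment bound for sums of random signs gives $\delta(a)=O(1/n)$. By Lemma 4.3 the matrices converge to the law (2.6). Density of these laws and a diagonal argument finish the proof.

(2) Choose $R$ so that $\mu$ is supported in $(-R,R)$. Since $A_{11}=0$ and the second moments are bounded,
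$$\mathbb E|h^R(X_1)|\le\varphi(|A-B^R|)=\int(|t|-R)_+\,d\mu_A\to0 .$$
As $h^R$ is bounded, $A$ is equivalent to $A_n(a^R,0)$. By (3.4) and Lemma 4.3, $\mu_{Z(a^R,0)}\to\mu$. These laws have uniformly bounded supports, so their moments converge. Thus $M_1=0$, and (2.5) gives, for every $b$,
$$\lim_n\Delta_b(a^R)=M_4-2bM_3+b^2M_2-2M_2^2.\tag{3.5}$$
Taking $b=M_3/M_2$ proves the inequality. If equality holds, Lemma 4.2 shows that $\mu=\pi(M_2,b)$. Conversely, $\pi(\lambda,b)$ has moments $M_2=\lambda$, $M_3=\lambda b$ and $M_4=2\lambda^2+\lambda b^2$, which give equality. ∎

### 3.3. Proof of Theorem 1.2

*(3) ⇒ (2).* By (2.2), $\|a\|_4^4+\Delta_b(a)\to0$. Also $\mathbb E\,d(X_1)\to\lambda$. Chebyshev's inequality gives the three conditions.

*(2) ⇒ (1).* Since $d\ge0$ and $\mathbb E\,d(X_1)\to\lambda$, we have $d(X_1)\to\lambda$ in $L^1$. Put
$$a'(x,y,\xi)=a(x,y,\xi)\,\mathbf 1_{|a(x,y,\xi)|\le1}\,\mathbf 1_{d(x)\le\lambda+1}\,\mathbf 1_{d(y)\le\lambda+1}.$$
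Then $\|a-a'\|_2\to0$ and $d'\le\lambda+1$. By Lemma 4.6, $a'$ satisfies (2).

Next we remove the large eigenvalues of $T'$. Let $N$ be the function $t^{-1}\mathbf 1_{|t|>|b|+1}$ applied to $T'$, so that $\|N\|\le1$. The operator $T'NT'=T'\mathbf 1_{|T'|>|b|+1}$ has kernel $u(x,y)=\langle f'_x,Nf'_y\rangle$. Therefore
$$|u|\le\lambda+1,\qquad\|u(\cdot,y)\|^2=\|T'Nf'_y\|^2\le\lambda+1,\qquad\|u\|_2^2=\kappa'(\{|t|>|b|+1\})\to0 .$$
The kernels $a''=a'-u$ are thus uniformly tame, and $\|a-a''\|_2\to0$. In particular $A$ is equivalent to $A''=A_n(a'',0)$, and $a''$ satisfies (2). Together with tameness, this gives $\|a''\|_4\to0$ and $\Delta_b(a'')\to0$.

The kernel $(f'')^{(2)}-bf''$ is uniformly bounded, and
$$\|(f'')^{(2)}-bf''\|_2^2\le\int(t-b)^2d\kappa''\to0 .$$
Since $\|f''\|_4\le\|a''\|_4$, it follows that $\delta(a'')\to0$. Lemmas 4.2 and 4.3 now give (1). By (2.2), the equivalent sequence $A''$ satisfies (3).

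*(1) ⇒ (2).* Choose $R$ so that $\pi(\lambda,b)$ is supported in $(-R,R)$. The second moments converge to that of the limit, so $\varphi((A-B^R)^2)\to0$. Jensen's inequality gives $\|a-a^R\|_2\to0$. By (3.4), $\|a^R\|_4\to0$, and by (3.5), $\Delta_b(a^R)\to0$. Hence $a^R$ satisfies (2), and so does $a$ by Lemma 4.6. Under uniform integrability of $t^4$, assertion (3) follows from (1) by convergence of moments.

*General exchangeable arrays.* Condition on the mixing parameter of the Aldous–Hoover representation. Then $V=\|a\|_2^2$ and $U=\|a\|_4^4+\Delta_b(a)$ are random, and $\mathbb EV\to\lambda$. Averaging (2.2) and using (3), we get
$$2\lambda^2+o(1)=(2+o(1))\,\mathbb EV^2+(1+o(1))\,\mathbb EU .$$
Since $\mathbb EV^2\ge(\mathbb EV)^2$, both $V-\lambda$ and $U$ tend to zero in probability.

Suppose the conditional laws $\mu_A$ did not converge in probability to $\pi(\lambda,b)$. Along a subsequence, we could then choose values of the parameter for which $V\to\lambda$ and $U\to0$ while $\mu_A$ stays away from $\pi(\lambda,b)$. This contradicts the case already proved. The concentration noted in Section 2.1 completes the proof. ∎

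### 3.4. Proof of Theorem 1.6

Lemma 4.3 gives (1) ⇒ (2). Since $\mu_Z$ is supported in $[-4R,4R]$, (2) implies (3) with $r=5R$.

Assume (3). After passing to a subsequence, $\mu_A$ converges to a law supported in some interval $(-R',R')$. By (2.1) and $|h|\le R$, the moments $\varphi(A^4)$ are bounded. Hence $\varphi((A-B^{R'})^2)\to0$, and so $\|a-a^{R'}\|_2\to0$.

Both sequences of kernels are uniformly tame. Thus the kernels $a-a^{R'}$ and $f^{(2)}-(f^{R'})^{(2)}$ are uniformly bounded and tend to zero in $\|\cdot\|_2$, hence also in $\|\cdot\|_4$. By (3.4), $\delta(a^{R'})\to0$, and therefore $\delta(a)\to0$. Every subsequence has a further subsequence of this kind, which proves (1). ∎

## 4. Auxiliary lemmas

**Lemma 4.1.** *Let $(a,h)$ be $R$-tame and $\eta=\operatorname{Im}z\ge3R$. For every $g\in\mathcal D_z$,*
$$\|g-g_*\|_{L^1(m)}\le2\,\|g-\Phi(g)\|_{L^1(m)} .$$

*Proof.* By (2.4), it suffices to show that $\Phi$ is $\frac12$-Lipschitz for the norm of $L^1(m)$. For $g,g'\in\mathcal D_z$,
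$$M_g-M_{g'}=M_g(1/g'-1/g)M_{g'}=(1+M_gT)(g-g')(1+TM_{g'}).$$
Thus $\langle a_x,(M_g-M_{g'})a_x\rangle=\langle u_x,(g-g')v_x\rangle$, where $u_x=(1+TM_g^*)a_x$ and $v_x=(1+TM_{g'})a_x$.

The operator $M_{g'}^*$ preserves $L^2(\nu)$, so $(TM_{g'}a_x)(w)=\langle M_{g'}^*f_w,f_x\rangle$. As a function of $x$, this has $L^2(\nu)$-norm $\|TM_{g'}^*f_w\|\le R^2/\eta$. Hence, for every $w$,
$$\iint|v_x(w,\xi)|^2\,d\xi\,\nu(dx)\le(R+R^2/\eta)^2\le2R^2 .$$
The same bound holds for $u_x$. Using $m(dx)\nu(dw)=\nu(dx)m(dw)$ and the Cauchy–Schwarz inequality, we get
$$\int|\langle u_x,(g-g')v_x\rangle|\,m(dx)\le2R^2\|g-g'\|_{L^1(m)} .$$
Finally $|\Phi(g)|,|\Phi(g')|\le1/\eta$, so the Lipschitz constant is at most $2R^2/\eta^2\le\frac12$. ∎

**Lemma 4.2.** *If the kernels $(a_n,0)$ are $R$-tame, $\|a_n\|_2^2\to\lambda$ and $\Delta_b(a_n)\to0$, then $\mu_{Z(a_n,0)}\to\pi(\lambda,b)$.*

*Proof.* Let $\eta=\operatorname{Im}z\ge3R$, and let $g$ be the constant $G_{\pi(\lambda,b)}(z)$. It belongs to $\mathcal D_z$ and satisfies $1/g=z-\lambda/(1/g-b)$. Since $\langle a_x,M_ga_x\rangle=\int(1/g-t)^{-1}\kappa_x(dt)$,
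$$\int\Big|\langle a_x,M_ga_x\rangle-\frac{\lambda}{1/g-b}\Big|\,m(dx)\le\frac1{\eta^2}\int|t-b|\,d\kappa+\frac1\eta\,\mathbb E|d(X_1)-\lambda|\to0 .$$
So $g-\Phi(g)\to0$ in $L^1(m)$. By Lemma 4.1, the Cauchy transforms converge on a half-plane, which implies weak convergence. ∎

**Lemma 4.3.** *If $R\ge1$ and $(a,h)$ is $R$-tame, then*
$$\operatorname{dist}(\mu_A,\mu_Z)\le C\big(\delta(a)+1/n\big)^{1/(12R)} .$$

*Proof.* Put $\epsilon=(\delta(a)+1/n)^{1/2}$. We will show that
$$|G_{\mu_A}(z)-G_{\mu_Z}(z)|\le C\epsilon\qquad(\operatorname{Im}z\ge3R).\tag{4.1}$$
The left-hand side is at most $4$ for $\operatorname{Im}z\ge\frac12$. The three lines theorem on the strip $\frac12\le\operatorname{Im}z\le3R$ then gives the lemma. Dividing the kernel by $R$ does not increase $\delta$, so it suffices to prove (4.1) for $R=1$.

Let $\mathsf G=(z-A)^{-1}$. Superscripts in parentheses indicate that the corresponding rows and columns of $A$ have been removed. Put $Q_i=1/\mathsf G_{ii}$, and define $g$ by $1/g(x)=\mathbb E[Q_1\mid X_1=x]$. The Schur complement formula shows that $\operatorname{Im}Q_i\ge\eta$ and that $g\in\mathcal D_z$.

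*Step 1: concentration.* We claim that
$$v:=\mathbb E|Q_1-1/g(X_1)|^2\le C\delta(a).\tag{4.2}$$
Every Hoeffding component of $Q_1-1/g(X_1)$ has some $j\ge2$ in its support. The variable $Q_1^{(j)}=1/\mathsf G^{(j)}_{11}$ involves no variable carrying $j$. By symmetry, $v\le n\,\mathbb E|Q_1-Q_1^{(2)}|^2$.

Let $H=\mathsf G^{(12)}$, and let $\beta_1,\beta_2$ be the first two columns of $A$ restricted to the rows $3,\dots,n$. Taking the Schur complement onto the indices $\{1,2\}$ gives
$$Q_1-Q_1^{(2)}=-\frac{uu'}{Q_2^{(1)}},\qquad u=A_{12}+\langle\beta_1,H\beta_2\rangle,\quad u'=A_{21}+\langle\beta_2,H\beta_1\rangle .$$
Here $|Q_2^{(1)}|\ge1$, and $u,u'$ have the same law. Therefore
$$v\le n\,\mathbb E|u|^4\le8\|a\|_4^4+8n\,\mathbb E|\langle\beta_1,H\beta_2\rangle|^4 .$$

Let $\mathbb E'$ denote expectation given the variables that carry neither $1$ nor $2$. Under it, $H$ is fixed and $\beta_1,\beta_2$ are i.i.d. With $\Gamma=\mathbb E'[(\beta_1\otimes\beta_1)(\beta_1\otimes\beta_1)^*]$ and $\|H\|\le1$, we have
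$$\mathbb E'|\langle\beta_1,H\beta_2\rangle|^4=\operatorname{Tr}\big(\Gamma(H\otimes H)\Gamma(H\otimes H)^*\big)\le\operatorname{Tr}\Gamma^2=\mathbb E'|\langle\beta_1,\beta_2\rangle|^4 .$$

Given $X_1,X_2$, the sum $\langle\beta_1,\beta_2\rangle=\sum_{k\ge3}A_{1k}A_{k2}$ has i.i.d. terms with mean $f^{(2)}(X_1,X_2)/n$. Let $s(x,y)=\int|a(x,y,\xi)|^2d\xi$, and let $s^{(2)}$ be the kernel of the square of its integral operator. Rosenthal's inequality gives
$$n\,\mathbb E|\langle\beta_1,\beta_2\rangle|^4\le C\Big(\|f^{(2)}\|_4^4+\|s^{(2)}\|_2^2+n^2\,\mathbb E|A_{13}A_{32}|^4\Big).$$
By the Schur test, the operator with kernel $s$ has norm at most $\sup d\le1$. Hence $\|s^{(2)}\|_2^2\le\|s\|_2^2\le\|a\|_4^4$. The last term equals $\mathbb E\big(n\,\mathbb E[|A_{13}|^4\mid X_3]\big)^2$. It is also at most $\|a\|_4^4$, because $n\,\mathbb E[|A_{13}|^4\mid X_3]\le1$. This proves (4.2).

*Step 2: an equation for the off-diagonal entries.* Define
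$$\gamma(x)=\mathbb E[\mathsf G_{11}\mid X_1=x],\qquad\psi_x(w,\xi)=\mathbb E[\mathsf G_{21}\mid X_1=x,\,X_2=w,\,\xi_{12}=\xi].$$
Write $\|\psi\|_*^2=\int\|\psi_x\|^2m(dx)$. Then $\|\psi\|_*^2\le n\,\mathbb E|\mathsf G_{21}|^2\le1$.

Let $\gamma',\psi'$ be the same quantities for $\mathsf G^{(n)}$. For $i,j<n$,
$$\mathsf G_{ij}-\mathsf G^{(n)}_{ij}=\mathsf G_{in}\mathsf G_{nj}/\mathsf G_{nn}.$$
Since $\sum_i|\mathsf G_{in}|^2=\sum_j|\mathsf G_{nj}|^2=|\operatorname{Im}\mathsf G_{nn}|/\eta$, this matrix has Hilbert–Schmidt norm at most $1/\eta$. By exchangeability,
$$\|\gamma-\gamma'\|_{L^2(m)}+\|\psi-\psi'\|_*\le Cn^{-1/2}.\tag{4.3}$$

Now condition the identity $Q_2\mathsf G_{21}=\sum_{k\ne2}A_{2k}\mathsf G^{(2)}_{k1}$ on $(X_1,X_2,\xi_{12})$. Since $\mathsf G^{(2)}$ is independent of the variables carrying $2$, we obtain
$$\psi_x/g+e_x=\gamma'(x)\,a_x+\frac{n-2}n\,T\psi'_x .$$
Here $e$ is the conditional expectation of $(Q_2-1/g(X_2))\mathsf G_{21}$. By Jensen's inequality and symmetry in the indices other than $2$,
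$$\|e\|_*^2\le\frac n{n-1}\,\mathbb E\Big[|Q_2-1/g(X_2)|^2\sum_{k\neq2}|\mathsf G_{2k}|^2\Big]\le v .$$
We use (4.2), (4.3) and tameness, and then apply $M_g$. This gives
$$\psi_x=\gamma(x)\,M_ga_x+O(\epsilon)\quad\text{in the norm }\|\cdot\|_*.\tag{4.4}$$

*Step 3: conclusion.* Conditioning the $(1,1)$ entry of $(z-A)\mathsf G=1$ on $X_1=x$ gives
$$(z-h(x))\gamma(x)-\frac{n-1}n\langle a_x,\psi_x\rangle=1 .$$
By (4.4), $\gamma/\Phi(g)=1+O(\epsilon)$ in $L^2(m)$, and so $\gamma=\Phi(g)+O(\epsilon)$. Also $|\mathsf G_{11}-g(X_1)|\le|Q_1-1/g(X_1)|$, so (4.2) gives $\gamma=g+O(\epsilon)$. Lemma 4.1 now yields $\|\gamma-g_*\|_{L^1(m)}\le C\epsilon$. Integrating against $m$ proves (4.1). ∎

The next two lemmas use the notation introduced at the start of Section 3. They assume no integrability of $a$ or $h$.

**Lemma 4.4.** *The kernel $(a^R,h^R)$ is $3R$-tame, and (3.1) holds.*

*Proof.* Write $B=B^R$. Since $\|B\|\le R$, we have $|a^R|,|h^R|\le R$. By Jensen's inequality,
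$$d^R(X_1)\le\frac n{n-1}\,\mathbb E\Big[\sum_j|B_{j1}|^2\,\Big|\,X_1\Big]\le2R^2 .$$
For $u\in L^2(\nu)$,
$$\mathbb E\sum_{i,j}\overline{u(X_i)}B_{ij}u(X_j)=\frac{n-1}n\langle u,T^Ru\rangle+\langle u,h^Ru\rangle .$$
The left-hand side has modulus at most $R\|u\|^2$. Hence $\|T^R\|\le2Rn/(n-1)\le3R$.

The rank $r$ of $A-B$ is the number of eigenvalues of $A$ outside $[-R,R]$, so $\mathbb Er=n\tau_R$. It remains to show that $B$ is close to $A^R$.

Let $\ell=\lfloor n/2\rfloor$, and let $A',B'$ be the upper left $\ell\times\ell$ corners of $A,B$. By interlacing, $A'$ has at most $r$ eigenvalues outside $[-R,R]$. Thus $B'-\chi_R(A')$ has rank at most $2r$ and norm at most $2R$. Let $\mathbb E_\ell$ denote expectation given the variables that carry only indices in $\{1,\dots,\ell\}$. The matrix $\chi_R(A')$ is a function of these variables. Therefore
$$\ell(\ell-1)\,\mathbb E|B_{12}-\mathbb E_\ell B_{12}|^2+\ell\,\mathbb E|B_{11}-\mathbb E_\ell B_{11}|^2\le8R^2n\tau_R.\tag{4.5}$$

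The difference $B_{12}-A^R_{12}$ is the sum of the components of $B_{12}$ whose support contains an index $j\ge3$. The difference $B_{12}-\mathbb E_\ell B_{12}$ is the sum of those whose support contains an index $j>\ell$. The norms of the components are invariant under permutations of $\{3,\dots,n\}$. A uniform permutation of this set sends a given $j$ above $\ell$ with probability at least $\frac12$. Hence
$$\mathbb E|B_{12}-A^R_{12}|^2\le2\,\mathbb E|B_{12}-\mathbb E_\ell B_{12}|^2 .$$
The same argument applies to $B_{11}$. Since
$$\varphi((B-A^R)^2)=(n-1)\,\mathbb E|B_{12}-A_{12}^R|^2+\mathbb E|B_{11}-A^R_{11}|^2,$$
inequality (4.5) finishes the proof. ∎

**Lemma 4.5.** *Let $R,K\ge1$ and $\varepsilon\in(0,1]$. Let $y$ be $a^R$ or $(f^R)^{(2)}$, and put $p(x)=n\,\mathbb P(|y(X_2,x,\xi_{12})|>\varepsilon)$. Set $L=(\sqrt{2K}+2)R$ and $k=\lfloor L^2/\varepsilon^2\rfloor+1$. For $n$ large enough in terms of $k$,*
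$$\mathbb P\big(p(X_1)>\varepsilon,\ d^R(X_1)\le K\big)\le CR^2\,(8k/\varepsilon)^k\,\tau_R .$$

*Proof.* Let $\ell=\lfloor n/2\rfloor$, $J=\{2,\dots,\ell\}$ and $J'=\{\ell+1,\dots,n\}$. Let $Y\in\mathbb C^J$ have entries $Y_j=y(X_j,X_1,\xi_{1j})$. Put $B=B^R$ and $S=A^R-B$. We first show that
$$\mathbb P\big(\|Y\|>L,\ d^R(X_1)\le K\big)\le CR^2\tau_R.\tag{4.6}$$

If $y=a^R$, then $\|Y\|\le\|A^Re_1\|\le R+\|Se_1\|$, and $\mathbb E\|Se_1\|^2=\varphi(S^2)$. So (4.6) follows from (3.1) and Markov's inequality.

Now let $y=(f^R)^{(2)}$, and let $\mathcal G=\sigma(X_j:j\in J)$. For $j\in J$, put $b_j(w)=\mathbb E[B_{ji}\mid\mathcal G,X_i=w]$, which does not depend on the choice of $i\in J'$. Define $V,W:L^2(\nu)\to\mathbb C^J$ by
$$(Vu)_j=\int f^R(X_j,w)u(w)\,\nu(dw),\qquad(Wu)_j=\int b_j(w)u(w)\,\nu(dw).$$
Then $Y=Vf^R_{X_1}$. Moreover,
$$\frac{|J'|}n(Wu)_j=\mathbb E\Big[\sum_{i\in J'}B_{ji}u(X_i)\,\Big|\,\mathcal G\Big].$$
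The vector on the right has norm at most $R(|J'|/n)^{1/2}\|u\|$. Hence $\|W\|\le\sqrt2R$.

The operator $V-W$ has kernel $\mathbb E[S_{ji}\mid\mathcal G,X_i=w]$, so
$$\mathbb E\|V-W\|_{\rm HS}^2\le n|J|\,\mathbb E|S_{12}|^2\le n\varphi(S^2).$$
Since $V$ and $W$ are independent of $X_1$,
$$\mathbb E\|(V-W)f^R_{X_1}\|^2=\frac1n\,\mathbb E\|(V-W)T^R\|_{\rm HS}^2\le9R^2\varphi(S^2)\le CR^4\tau_R .$$
On the event $d^R(X_1)\le K$ we have $\|Wf^R_{X_1}\|\le\sqrt{2K}\,R$. Markov's inequality gives (4.6).

Finally, given $X_1=x$, the variables $Y_j$ are i.i.d. For large $n$, the set $J$ contains $k$ disjoint groups of size at least $n/(4k)$. If $p(x)>\varepsilon$, each group contains some $j$ with $|Y_j|>\varepsilon$ with conditional probability at least $1-e^{-\varepsilon/(4k)}\ge\varepsilon/(8k)$. These events are conditionally independent, and together they force $\|Y\|^2>k\varepsilon^2>L^2$. Thus the left-hand side of (4.6) is at least
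$$(\varepsilon/(8k))^k\,\mathbb P\big(p(X_1)>\varepsilon,\ d^R(X_1)\le K\big).$$
This proves the lemma. ∎

**Lemma 4.6.** *Suppose that $\|a_n\|_2^2\to\lambda$ and $\|a_n-a_n'\|_2\to0$. If $a_n$ satisfies assertion (2) of Theorem 1.2, then so does $a_n'$.*

*Proof.* The first condition passes to $a'$ because
$$|a'|^2\mathbf 1_{|a'|>2\varepsilon}\le4|a-a'|^2+4|a|^2\mathbf 1_{|a|>\varepsilon}.$$
The second passes because $|\sqrt{d(x)}-\sqrt{d'(x)}|\le\|a_x-a'_x\|$.

For the third, let $q$ be smooth with compact support, and put $P(t)=t^2(q(t)-q(0))$. Then $|P'(t)|\le C_q|t|$, and
$$\int q\,d\kappa=q(0)\|a\|_2^2+\frac1n\operatorname{Tr}P(T).$$
By the Hoffman–Wielandt inequality for compact self-adjoint operators [17], the eigenvalues of $T$ and $T'$, padded with zeros, can be paired so that $\sum(\theta_k-\theta_k')^2\le\|T-T'\|_{\rm HS}^2$. Hence
$$\frac1n|\operatorname{Tr}P(T)-\operatorname{Tr}P(T')|\le C_q(\|a\|_2+\|a'\|_2)\,\|a-a'\|_2\to0 .$$
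So $\kappa'\to\lambda\delta_b$ vaguely. Its total mass also tends to $\lambda$, which gives the third condition. ∎
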